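# Threshold dynamics: monotone schemes of every order, and sharp and strong convergence through singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three main results on two-phase threshold dynamics for mean curvature flow in $\mathbb R^d$.

1. In every dimension there are unconditionally monotone convolution–thresholding schemes of every order, with global error bounds. The same holds for anisotropic flows.
2. We determine the exact worst-case error of the Merriman–Bence–Osher (MBO) scheme through singularities. For 1-Lipschitz data, after $k$ steps of size $\tau$, it equals $\sqrt{\tau(\log 2k+o(1))}$.
3. The MBO energies converge to the perimeter for almost every initial set in a foliation, as conjectured by Krämer and Laux.

## 1. Introduction

Throughout, $d\ge2$, $\tau>0$ is the time step, and
$$h=\sqrt{2\tau},\qquad E_{x,h}=(E-x)/h .$$
We write $G_\tau$ for the heat kernel, $\gamma$ for the standard Gaussian measure, $\Phi$ for the normal distribution function, and $B_r$ for the closed ball of radius $r$ about $0$. Sets are measurable. The MBO scheme [MBO] is
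$$T_1E=\{G_\tau*1_E\ge\tfrac12\}=\{x:\gamma(E_{x,h})\ge\tfrac12\}.$$
It is *monotone*: $E\subset E'$ implies $T_1E\subset T_1E'$. It also dissipates the Esedoḡlu–Otto energy [EO]
$$\mathcal E_\tau(E)=\sqrt{\pi/\tau}\int_{E^c}G_\tau*1_E .$$

### Previous results

**Order.** Ruuth [Ru] and Zaitzeff, Esedoḡlu and Garikipati [ZEG] proposed second order schemes, which are not known to be monotone. Esedoḡlu and Guo [EG] found a positive kernel giving a monotone, second order consistent scheme for $d=2$. They showed that no linear combination of Gaussians is second order for $d\ge3$; see also [EGL]. They asked whether one can

- treat $d\ge3$;
- have monotonicity, second order accuracy and energy dissipation together;
- prove a second order convergence rate;
- treat other geometric motions.

**Rates.** MBO converges to the viscosity solution [Ev, BG, IPS]. While the flow is smooth, the error is $O(\tau)$, and this is optimal [Is]. Deckelnick [De] proved an error bound past singularities for a regularized finite difference scheme. We know of no such bound for MBO.

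**Energies.** The theorems of Laux and Otto [LO] produce distributional, Brakke and De Giorgi solutions from MBO, assuming that the time-integrated energies converge. This assumption has been verified for smooth flows [SY] and mean convex flows [FL]. Krämer and Laux [KL] proved energy convergence for a continuous-time median filter. They conjectured that it holds for MBO with generic initial data.

### New results

We also consider flows with outward normal velocity
$$V=-\operatorname{tr}\big(\mathsf a(\nu)D\nu\big),\tag{1}$$
where $\nu$ is the outer normal and $\mathsf a(\nu)$ is a positive definite form on $\nu^\perp$, smooth in $\nu$. Mean curvature flow is the case $\mathsf a=I$, and it is meant unless we say otherwise.

A scheme $T$ has **order $p$** if for every smooth flow $(E(t))_{0\le t\le t_*}$ of compact sets with smooth boundary there are $C,\tau_0>0$ such that
$$T^kE(t)\,\triangle\,E(t+k\tau)\subset\{x:\operatorname{dist}(x,\partial E(t+k\tau))\le Ck\tau^{p+1}\}$$
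whenever $\tau\le\tau_0$ and $0\le t\le t+k\tau\le t_*$. In particular, the global Hausdorff error is $O(\tau^p)$.

**Theorem 1 (every order).** Let $d,p\ge2$.

(a) There is a Lipschitz function $Q$, independent of $\tau$, such that
$$T_pE=\Big\{G_\tau*1_E\ge\tfrac12+Q\big((h^{|\alpha|}\partial^\alpha G_{\tau/2}*1_E)_{|\alpha|\le 2p+1}\big)\Big\}$$
is monotone for every $\tau$, commutes with isometries, and has order $p$.

(b) For every flow (1) there are $K_1,\dots,K_n\in C_c^\infty(\mathbb R^d)$ and $\mathcal U\subset\mathbb R^n$ such that $TE=\{x:(\int_{E_{x,h}}K_i)_i\in\mathcal U\}$ is monotone for every $\tau$ and has order $p$.

Part (b) covers every smooth uniformly elliptic surface tension with any smooth positive mobility. In contrast, for $d=3$ a single nonnegative kernel cannot even be consistent unless the Wulff shape is a zonoid [EE].

A monotone scheme acts on functions by $Tu(x)=\sup\{\lambda:x\in T\{u\ge\lambda\}\}$. For $T_1$ this is the Gaussian median filter [EGL]. Define numbers $\rho_j$ by $\rho_0=0$ and
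$$\Phi(\rho_j+\rho_{j+1})-\Phi(\rho_j-\rho_{j+1})=\tfrac12 .\tag{2}$$

**Theorem 2 (the exact rate).** Let $u_0$ be bounded, with nondecreasing modulus of continuity $\omega$. Let $u$ be the viscosity solution [CGG, ES] of $u_t=|\nabla u|\operatorname{div}(\nabla u/|\nabla u|)$ with datum $u_0$. For all $\tau>0$ and $k\ge0$,
$$\|T_1^ku_0-u(\cdot,k\tau)\|_\infty\le\omega(h\rho_k),\qquad \|T_p^ku_0-T_1^ku_0\|_\infty\le\omega(h).\tag{3}$$
For every $d,\tau,k$, the first bound is attained with $\omega(r)=r$. Moreover, $h\rho_k=\sqrt{\tau(\log 2k+o(1))}$ as $k\to\infty$.

No regularity or non-fattening assumption on the flow is needed.

**Theorem 3 (convergence of energies).** Let $v_0\in C^2(\mathbb R^d)$, with $\{v_0\ge0\}$ compact and $\nabla v_0\ne0$ on $\{0\le v_0\le1\}$. For $0<\lambda<1$, let $E_\lambda(t)$ be the level set flow of $E_\lambda=\{v_0\ge\lambda\}$. Put
$$e_\tau(\lambda,t)=\mathcal E_\tau\big(T_1^{\lfloor t/\tau\rfloor}E_\lambda\big)-\operatorname{Per}(E_\lambda(t)).$$
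Then, for $\tau\le1$ and $t\ge\tau$,
$$\int_0^1e_\tau(\lambda,t)^+\,d\lambda\le C(v_0)\sqrt{\tau\log(2t/\tau)} .\tag{4}$$
For every $t_*<\infty$, the quantity $\int_0^{t_*}|e_\tau(\lambda,t)|\,dt$ tends to $0$ in $L^1(d\lambda)$ as $\tau\to0$. It tends to $0$ for almost every $\lambda$ along any sequence $\tau_j\to0$ with $\sum_j\sqrt{\tau_j|\log\tau_j|}<\infty$, such as $\tau_j=2^{-j}$.

Thus the Laux–Otto assumption holds, along such sequences, for almost every nearby parallel set of any compact $C^2$ domain. The proof is the same on a flat torus, which is the setting of [LO].

Finally, at second order the construction is explicit.

**Theorem 4.** Let $M=2\sqrt\pi\,\tau\,D^2G_{\tau/2}*1_E$ and $\chi(s)=\max(-\varepsilon,\min(s,\varepsilon))^3$, with $\varepsilon=\varepsilon(d)>0$ small.

(a) In Theorems 1(a) and 2 one may take
$$T_2E=\Big\{G_\tau*1_E\ge\frac12+\frac{\operatorname{tr}\chi(M)-\chi(\frac13\operatorname{tr}M)}{12\sqrt{2\pi}}\Big\}.$$

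(b) Let $\widetilde TE$ be the set of points lying in at least two of $E$, $T_1E$, $T_2E$. For every $\tau$, this scheme is monotone, satisfies (3) in place of $T_p$, and obeys $\mathcal E_\tau(\widetilde TE)\le\mathcal E_\tau(E)$ for bounded $E$. For $d=2,3$ it has order 2.

(c) Let $K$ be a Schwartz function, of any sign, with $\int_{\nu^\perp}K>0$ for all $\nu$. The scheme $\{x:\int_{E_{x,h}}K\ge\lambda\}$ does not have order 2 if $d\ge3$, or if $d=2$ and $\widehat K\ge0$.

Part (c) extends the obstruction in [EG] and shows that one must go beyond a single kernel. Nonlinear functions of several convolutions were used for other purposes in [GH]. Our results concern time discretization only, and we obtain energy dissipation together with higher order only in the case (b).

## 2. A criterion for order $p$

Fix a flow (1) and put $N=2p+1$.

### Model sets

For a unit vector $\nu$, write $z=y+\zeta\nu$ with $y\in\nu^\perp$. The set $\{\zeta\le g(y,s)\}$ moves by (1) when
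$$g_s=\operatorname{tr}\big(\mathsf b_\nu(\nabla g)D^2g\big),\tag{5}$$
where $\mathsf b_\nu$ is smooth and $\mathsf b_\nu(0)=\mathsf a(\nu)$. Put $L_\nu=\operatorname{tr}(\mathsf a(\nu)D_y^2)$.

Let $\mathcal A_\nu$ be the space of polynomials on $\nu^\perp$ whose terms have degrees $2,\dots,N$. For $a\in\mathcal A_\nu$, equation (5) has a unique formal power series solution with $g(\cdot,0)=a$. Write it as $g_2+g_3+\cdots$, where $g_j$ is homogeneous of degree $j$ when $s$ is counted twice.

The equation expresses $(\partial_s-L_\nu)g_j$ through products of derivatives of $g_2,\dots,g_{j-1}$. Hence $g_j$ depends polynomially on the terms of $a$ of degree at most $j$, and smoothly on $\nu$. Define
$$p_j=g_j(\cdot,-\tfrac12),\qquad P_{\nu,a}=\sum_{j=2}^Np_j,\qquad H(\nu,a)=\{\zeta\le P_{\nu,a}(y)\}.$$
With $a_h(y)=a(hy)/h$, scaling and linearization give
$$P_{\nu,a_h}=\sum_{j=2}^Nh^{j-1}p_j,\qquad P_{\nu,a}=e^{-L_\nu/2}a+O(|a|^2).\tag{6}$$

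**Lemma 5.** Let $\mu$ have a bounded, rapidly decreasing density. For a smooth flow and $x\in\partial E(t+\tau)$, let $\nu$ be the normal at $x$. Let $a\in\mathcal A_\nu$ be the Taylor polynomial of $\partial E(t+\tau)$ as a graph over its tangent plane at $x$. Then, uniformly in $x$ and $t$,
$$\mu\big(E(t)_{x,h}\triangle H(\nu,a_h)\big)\le Ch^N .$$

*Proof.* In a neighborhood of $(x,t+\tau)$ of fixed size $r$, the flow is the subgraph of a solution $g$ of (5) with uniformly bounded derivatives. Its Taylor terms of degree at most $N$ are $g_2,\dots,g_N$. Therefore
$$|h^{-1}g(hy,-h^2/2)-P_{\nu,a_h}(y)|\le Ch^N(1+|y|)^{N+1}\qquad(|y|\le r/h).$$
Integrate this bound, and use $\mu(\{|z|>r/h\})=O(h^N)$. ∎

### From models to global error

**Proposition 6.** Let $\mu=w\,dz$, with $w\ge0$ Schwartz and $w(0)>0$. Call sets $X,Y$ *close* if $\mu(X\triangle Y)<\epsilon$, for a fixed $\epsilon>0$. Suppose that a monotone scheme $T$ and a functional $F$ satisfy the following conditions.

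(i) For some $R$, we have $x\in TE$ if $B_R\subset E_{x,h}$, and $x\notin TE$ if $B_R\cap E_{x,h}=\emptyset$.

(ii) If $E_{x,h}$ is close to some $H(\nu,0)$, then $x\in TE$ exactly when $F(E_{x,h})\ge0$. If $X,Y$ are close to the same $H(\nu,0)$, then, with fixed $c,C>0$,
$$F(X)-F(Y)\ge c\,\mu(X\setminus Y)-C\mu(Y\setminus X).$$

(iii) $F(H(\nu,a_h))=O(h^N)$, uniformly in $\nu$ and bounded $a$.

Then $T$ has order $p$.

*Proof.* Let $E^s(t)$ be the flow starting from the parallel set of $E(0)$ at signed distance $s$. By smooth dependence on initial data, these flows exist on $[0,t_*]$ with uniform bounds for $|s|\le s_0$. Their normal variation in $s$ solves a linear parabolic equation with initial value 1, so it lies between two positive constants. Thus the surfaces $\partial E^s(t)$ foliate a neighborhood of $\partial E(t)$, and the distance between leaves $s$ and $s'$ is comparable to $|s-s'|$.

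Put $\eta=C_0h^{N+1}=C_0(2\tau)^{p+1}$. We claim that for $C_0$ large, $\tau$ small and $|s|\le s_0/2$,
$$x\in\partial E^s(t+\tau)\quad\Longrightarrow\quad x\in TE^{s+\eta}(t),\quad x\notin TE^{s-\eta}(t).\tag{7}$$
Let $X^s=E^s(t)_{x,h}$. Lemma 5, (ii) and (iii) give $|F(X^s)|\le Ch^N$. The sets $X^{s\pm\eta}\triangle X^s$ are layers of thickness comparable to $\eta/h$, passing within $o(1)$ of the origin. Their measures tend to zero and satisfy
$$\mu(X^{s\pm\eta}\triangle X^s)\ge cC_0h^N.\tag{8}$$
By (ii), $\pm F(X^{s\pm\eta})>0$ for large $C_0$. This proves (7).

It follows that, for $|s|\le s_0/4$,
$$E^{s-\eta}(t+\tau)\subset TE^s(t)\subset E^{s+\eta}(t+\tau).$$
Indeed, for a point on a leaf $\partial E^{s'}(t+\tau)$ with $|s'|\le s_0/2$, use (7) and monotonicity. All other points are at a fixed distance from $\partial E^s(t)$, and (i) applies.

Since $k\eta=O(\tau^p)$, we can iterate to get $E^{-k\eta}(t+k\tau)\subset T^kE(t)\subset E^{k\eta}(t+k\tau)$. ∎

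The last two paragraphs used only monotonicity, (i) and (7).

### Finitely many moments determine a model

Let $w$ be as above and radial, and let $D\ge N$. Let $\mathbb V$ be the dual of the space of polynomials of degree at most $D$, with an $O(d)$-invariant Euclidean norm. Define $m(X)\in\mathbb V$ by
$$m(X)(q)=\int(1_X-\tfrac12)\,q\,w\,dz.$$
Put
$$\mathcal S=\{m(H(\nu,0)):|\nu|=1\},\qquad \delta(m)=\operatorname{dist}(m,\mathcal S).$$
Let $W_\nu$ be the space of polynomials $b$ on $\nu^\perp$ of degree at most $N$ with $(e^{L_\nu/2}b)(0)=0$. Equivalently, $b$ has mean zero for the centered Gaussian with covariance $\mathsf a(\nu)$.

**Lemma 7.** For small $\epsilon_0$, the map $(\nu,a)\mapsto m(H(\nu,a))$ embeds $\{|a|<\epsilon_0\}$ as a smooth submanifold $\mathcal M\supset\mathcal S$. Its tangent space at $m(H(\nu,0))$ consists of the functionals $q\mapsto\int_{\nu^\perp}qbw$ with $b\in W_\nu$.

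*Proof.* The map is smooth by differentiation under the integral. By (6), its derivative at $(\nu,0)$ in the direction $(\dot\nu,\dot a)$ is the stated functional with
$$b=-\dot\nu\cdot y+e^{-L_\nu/2}\dot a.$$
The map $(\dot\nu,\dot a)\mapsto b$ is a bijection onto $W_\nu$. Taking $q=b$ shows that the functional is nonzero if $b\ne0$.

So the map is an immersion along the compact set $\{a=0\}$. It is injective on that set, because the first moments of $H(\nu,0)$ equal $-c\nu$ with $c>0$. It is therefore an embedding on a neighborhood. ∎

Near $\mathcal S$, the nearest point projection $\pi$ onto $\mathcal M$ is smooth. We write $\pi(m)=m(H(\nu(m),a(m)))$. Then $|a(m)|\le C\delta(m)$.

## 3. Proof of Theorem 1

### Mean curvature flow

The idea is that the defect of MBO is cubic in the distance from a half-space. It can therefore be removed by a correction with a small Lipschitz constant, which the positivity of the Gaussian absorbs.

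Take $w=e^{-|z|^2}$ and $D=N$. Then $m(E_{x,h})$ is a fixed affine function of the derivatives listed in Theorem 1(a). Since $w$ decays faster than any translate of the standard Gaussian density, there is $\Lambda$ such that
$$|m(X)-m(Y)|\le\Lambda\,\gamma\big((X\triangle Y)-v\big)\qquad\text{for all }|v|\le1.\tag{9}$$
In particular, $\delta(m(X))\le\Lambda$.

Call $Q:\mathbb V\to\mathbb R$ *admissible* if it is odd and $O(d)$-invariant, and
$$\operatorname{Lip}Q\le\frac1{2\Lambda},\qquad |Q|\le\frac{\delta^2}{12\Lambda^2}.\tag{10}$$
For admissible $Q$, set
$$F(X)=\gamma(X)-\tfrac12-Q(m(X)),\qquad TE=\{x:F(E_{x,h})\ge0\}.$$
Then $F(X^c)=-F(X)$, $|Q(m(X))|\le\frac1{12}$, and for all $X,Y$,
$$F(X)-F(Y)\ge\tfrac12\gamma(X\setminus Y)-\tfrac32\gamma(Y\setminus X).\tag{11}$$
Hence $T$ is monotone, commutes with isometries, and satisfies (i) and (ii) with $\mu=\gamma$. It remains to find an admissible $Q$ satisfying (iii).

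With $Y$ a standard Gaussian vector in $\nu^\perp$, let
$$\mathcal R(\nu,a)=\gamma(H(\nu,a))-\tfrac12=\mathbb E\,\Phi(P_{\nu,a}(Y))-\tfrac12 .$$
For mean curvature flow, (5) is invariant under $g\mapsto-g$, so $\mathcal R$ is odd in $a$. Its linear part is
$$\Phi'(0)\,\mathbb E(e^{-\Delta/2}a)(Y)=\Phi'(0)\,a(0)=0.$$
Thus $\mathcal R$ vanishes to third order on $\{a=0\}$. Near $\mathcal S$, the function $Q_0(m)=\mathcal R(\nu(m),a(m))$ therefore satisfies $|Q_0|\le C\delta^3$ and $|dQ_0|\le C\delta^2$.

Let $\psi$ be a smooth cutoff, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. For small $\varepsilon$ put
$$Q=\psi(\delta/\varepsilon)\,Q_0 ,$$
extended by zero. Then $\operatorname{Lip}Q\le C\varepsilon^2$ and $|Q|\le C\varepsilon\delta^2$, so (10) holds.

The construction is $O(d)$-invariant. It is odd because $H(\nu,a)^c=H(-\nu,-a)$ up to a null set, and complementation reverses the signs of $m$ and $\mathcal R$. Finally, $F(H(\nu,a))=0$ for all small $a$. So (iii) holds, and Proposition 6 proves (a).

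### General flows

We first find a positive kernel for each normal direction.

Each nonzero $b\in W_\nu$ has Gaussian mean zero, so it is positive somewhere. By compactness of $\{(\nu,b):|b|=1\}$, there is $R$ such that each is positive somewhere in $\{|y|<R\}$. Choose a smooth radial $w$ that is positive for $|z|<R$ and zero elsewhere.

For each such $(\nu,b)$, the Weierstrass theorem gives a polynomial $q>0$ on $B_R$ with $\int_{\nu^\perp}qbw>0$. By compactness, finitely many polynomials $q_1,\dots,q_J$ suffice. That is,
$$\max_j\ell_j(b)>0\quad\text{for all }0\ne b\in W_\nu,\qquad\text{where }\ \ell_j(b)=\int_{\nu^\perp}q_jbw .$$
The function $\sum_je^{\ell_j(b)}$ on $W_\nu$ is then coercive and has positive definite Hessian. Its minimizer $b_\nu$ depends smoothly on $\nu$. The polynomial $q_\nu=\sum_je^{\ell_j(b_\nu)}q_j$ is positive on $B_R$, and minimality gives
$$\int_{\nu^\perp}q_\nu bw=0\qquad(b\in W_\nu).$$

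Use this $w$ and any $D\ge\max_j(N,\deg q_j)$ in Lemma 7. Near $\mathcal S$ define
$$f(m)=(m-\pi(m))(q_{\nu(m)}).$$
Then $f=0$ on $\mathcal M$. At $m(H(\nu,0))$ we have $df=q_\nu$, because $q_\nu$ annihilates the tangent space of $\mathcal M$. By continuity, $df(m)$ is a polynomial with values in $[c,C]$ on $B_R$, for all $m$ in a neighborhood $U$ of $\mathcal S$ and some $c>0$. Integration along a segment gives the inequality in (ii) for $F=f\circ m$. Condition (iii) holds because $f=0$ on $\mathcal M$.

It remains to extend this local rule monotonically. Let $\mathcal C\subset\mathbb V$ be the cone of functionals given by nonnegative measures on $B_R$. For small $\varepsilon$, put
$$\mathcal U=\{m:\delta(m)\le\varepsilon,\ f(m)\ge0\}+\mathcal C,\qquad TE=\{x:m(E_{x,h})\in\mathcal U\}.$$
This scheme is monotone. Since $m(1)=0$ on $\mathcal S$, every $m\in\mathcal U$ has $m(1)\ge-C\varepsilon$. Together with $\mathcal S+\mathcal C\subset\mathcal U$, this gives (i).

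Suppose that $m\in\mathcal U$ and $\delta(m)\le\varepsilon$. Write $m=m'+\xi$ as in the definition of $\mathcal U$. Then $|\xi|\le C\xi(1)\le C'\varepsilon$, so the segment from $m'$ to $m$ lies in $U$. Hence $f(m)\ge f(m')\ge0$.

Thus $\mathcal U$ agrees with $\{f\ge0\}$ on $\{\delta\le\varepsilon\}$. This completes (ii), and Proposition 6 proves (b). ∎

## 4. Proof of Theorem 2

Let $T$ come from any admissible $Q$. This includes $T_1$, for which $Q=0$. On bounded uniformly continuous functions, $T$ is monotone and commutes with translations and with adding constants. It therefore preserves moduli of continuity. Dominated convergence gives $\{Tu\ge\lambda\}=T\{u\ge\lambda\}$.

By (11), the map $\lambda\mapsto F(\{u\ge\lambda\}_{x,h})$ decreases strictly between $\inf u$ and $\sup u$. So $Tu(x)$ is its unique point of sign change. Since $F(X^c)=-F(X)$, it follows that $T(-u)=-Tu$. Hence it suffices to prove one side of each bound in (3).

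### Slabs are extremal

Let $Z(t)=\{u(\cdot,t)\ge\lambda\}$. We use the standard fact that the indicator of $Z$ is a viscosity subsolution [CGG, BSS]. Explicitly, suppose that a smooth function $\psi$, restricted to the space-time set $Z$, has a local minimum at a positive time. Then at that point
$$\psi_t\le\Delta\psi-\psi_{ee}\tag{12}$$
for some unit vector $e$, which is parallel to $\nabla\psi$ if $\nabla\psi\ne0$.

The next lemma is a variant of the heat inequality for the distance function [ESS]. That inequality was used in [GIO] to prove convergence of MBO.

**Lemma 8.** Let $\theta(s,t)$ solve the one-dimensional heat equation with datum $1_{[-r,r]}$. Then
$$G_\tau*1_{Z(0)+B_r}(x)\ge\theta(|x-y|,\tau)\qquad\text{for all }x\in\mathbb R^d,\ y\in Z(\tau).$$

*Proof.* Fix $r'>r$ and $\epsilon>0$. The function
$$\varphi(x,t)=G_t*1_{Z(0)+B_{r'}}(x)+\epsilon\Big(|x|^2+2dt+\frac1{2\tau-t}\Big)$$
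satisfies $\varphi_t>\Delta\varphi$. Suppose that $\theta(|x-y|,t)-\varphi(x,t)$ has a positive supremum over $x\in\mathbb R^d$, $0<t<2\tau$ and $y\in Z(t)$.

A maximizing sequence is bounded and stays away from $t=2\tau$. If $t\to0$ along a subsequence, its limit points satisfy $y\in Z(0)$ and $|x-y|\le r$. Then the convolution in $\varphi$ tends to 1, which contradicts positivity of the supremum. So the supremum is attained at some $(x_0,y_0,t_0)$. Put $s=|x_0-y_0|$.

Apply (12) to $\psi(y,t)=\varphi(y+x_0-y_0,t)-\theta(s,t)$. We obtain
$$\varphi_t-\theta_t\le\Delta\varphi-\varphi_{ee}.$$
If $s>0$, maximality in $x$ gives $\nabla\varphi=\theta_s\,(x_0-y_0)/s\ne0$. Thus $x_0-y_0=\pm se$, whether $s>0$ or $s=0$.

Since $\theta$ is smooth and even in $s$, maximality along the line $y_0+\mathbb Re$ gives $\varphi_{ee}\ge\theta_{ss}=\theta_t$. Hence $\varphi_t\le\Delta\varphi$, a contradiction. Now let $\epsilon\to0$ and $r'\downarrow r$. ∎

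For $r=h\rho_{j+1}$, equation (2) says that $\theta(h\rho_j,\tau)=\frac12$. The lemma, started at time $t$, gives
$$Z(t+\tau)+B_{h\rho_j}\subset T_1\big(Z(t)+B_{h\rho_{j+1}}\big).$$
Iteration yields
$$Z(k\tau)\subset T_1^k\big(Z(0)+B_{h\rho_k}\big)\subset T_1^k\{u_0\ge\lambda-\omega(h\rho_k)\}.$$
This proves the first bound in (3).

**Sharpness.** The function $u_0=-\min(|x_1|,R)$ is a stationary solution. By (2), $T_1$ maps the slab $\{|x_1|\le h\rho_{j+1}\}$ onto $\{|x_1|\le h\rho_j\}$. It maps a strictly thinner slab into a strictly thinner one, which is empty if $j=0$. Hence $T_1^ku_0(0)=-h\rho_k$ whenever $R>h\rho_k$.

**Asymptotics.** Rewrite (2) as
$$\Phi(\rho_{j+1}-\rho_j)-\tfrac12=1-\Phi(\rho_{j+1}+\rho_j).$$
It follows that $\rho_j\uparrow\infty$ and $\rho_{j+1}-\rho_j=O(e^{-2\rho_j^2})$. The tail formula $1-\Phi(s)\sim\Phi'(s)/s$ then gives $\rho_{j+1}-\rho_j\sim e^{-2\rho_j^2}/(2\rho_j)$. Therefore $e^{2\rho_{j+1}^2}-e^{2\rho_j^2}\to2$, and $2\rho_k^2=\log2k+o(1)$.

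### The correction does not accumulate

**Lemma 9.** For admissible $Q$ and closed $E$, we have $T_1E+B_h\subset T(E+B_h)$.

*Proof.* By scaling and translation, assume that $h=1$ and $\ell e\in T_1E$, with $|e|=1$ and $0\le\ell\le1$. We must show that $F(X)\ge0$ for $X=E+B_1$. We may assume $\gamma(X)<1$.

Put $f(t)=\Phi^{-1}(\gamma(X-te))$. The Gaussian isoperimetric inequality [Bo] states that $\gamma(Y)\ge\frac12$ implies $\gamma(Y+B_1)\ge\Phi(1)$. Hence $f(\ell)\ge1$.

The half-space $H_t=\{z\cdot e\ge-f(t)\}$ has the same Gaussian measure as $X-te$. Let $Y_t=H_t\triangle(X-te)$. We have
$$\Phi'(f)f'=\int_{X-te}z\cdot e\,d\gamma,\qquad \Phi'(f)=\int_{H_t}z\cdot e\,d\gamma.$$
Subtracting gives
$$\Phi'(f)(1-f')=\int_{Y_t}|z\cdot e+f|\,d\gamma\ge\tfrac12\gamma(Y_t)^2 .$$
The inequality holds because $\gamma\{|z\cdot e+f|\le r\}\le r$. Since $\Phi'\le\frac12$, we get $1-f'\ge\gamma(Y_t)^2$. Replacing $e$ by $-e$ gives $f'\ge-1$.

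Let $s=f(0)$. The function $f(t)-t$ is nonincreasing, so $s\ge1-\ell\ge0$. Also $f(1)-1\ge\ell-1\ge-s$. By the mean value theorem, some $t\in[0,1]$ satisfies both $1-f'(t)\le2s$ and $|f(t)-t|\le s$. For $H=\{z\cdot e\ge0\}$ this gives
$$\gamma\big((X\triangle H)-te\big)\le\min\big(1,\sqrt{2s}+s/2\big)\le2\sqrt{\min(s,1)}.$$
By (9) and (10),
$$|Q(m(X))|\le\tfrac13\min(s,1)\le\Phi(s)-\tfrac12=\gamma(X)-\tfrac12 .$$
Hence $F(X)\ge0$. ∎

By induction, $T_1^kE+B_h\subset T^k(E+B_h)$ for all $k$. Applied to superlevel sets, this gives $T_1^ku_0\le T^ku_0+\omega(h)$. Theorem 2 is proved. ∎

## 5. Proof of Theorem 3

We follow the strategy of Evans and Spruck [ES, part IV] and of [KL]: uniform convergence together with an $L^1$ bound on the curvature gives convergence of energies. The new step is such a bound for MBO itself. It comes from calibrating two *consecutive* iterates, and it resembles the decay of marginal errors in Sinkhorn's matrix scaling algorithm.

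For indicator functions $f,g$ of bounded sets, let
$$J(f,g)=\iint G_\tau(x-y)|f(x)-g(y)|\,dx\,dy=\int f+\int g-2\int f\,G_\tau*g .$$
We use two standard facts [EO]. First,
$$\mathcal E_\tau(E)=\tfrac12\sqrt{\pi/\tau}\,J(1_E,1_E)\le\operatorname{Per}(E).$$
Second, $\liminf_{\tau\to0}\mathcal E_\tau(E_\tau)\ge\operatorname{Per}(E)$ whenever $1_{E_\tau}\to1_E$ in $L^1$.

Since $\widehat G_\tau\ge0$, we have $J(f,f)+J(g,g)\le2J(f,g)$. This gives the dissipation argument of [EO] in the form
$$(f-g)(G_\tau*g-\tfrac12)\ge0\quad\Longrightarrow\quad J(f,f)\le J(f,g)\le J(g,g).\tag{13}$$

Call a measurable function $\sigma(x,y)\in[-1,1]$ *adapted* to a pair of functions $(v,u)$ if
$$\sigma(x,y)=\operatorname{sign}(v(x)-u(y))\qquad\text{whenever }v(x)\ne u(y).$$
Its row and column sums are
$$r_\sigma(x)=\int G_\tau(x-y)\sigma(x,y)\,dy,\qquad c_\sigma(y)=\int G_\tau(x-y)\sigma(x,y)\,dx .$$

**Lemma 10.** Let $u,v$ be bounded and continuous, and let $\sigma$ be adapted to $(v,u)$. Then some $\sigma'$ adapted to $(T_1u,u)$ satisfies
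$$r_{\sigma'}=0,\qquad\|c_{\sigma'}\|_1\le\|r_\sigma\|_1+\|c_\sigma\|_1 .$$

*Proof.* Put $v'=T_1u$. Let $\sigma^-$ and $\sigma^+$ be the smallest and largest functions adapted to $(v',u)$. Since $v'(x)$ is a median of $u$ for the weight $G_\tau(x-\cdot)$, we have $r_{\sigma^-}\le0\le r_{\sigma^+}$.

Set $\sigma^0=\max(\sigma^-,\min(\sigma,\sigma^+))$. Define the row $\sigma'(x,\cdot)$ as follows.

- If $r_{\sigma^0}(x)=0$, keep the row of $\sigma^0$.
- If $r_{\sigma^0}(x)>0$, take the convex combination of the rows of $\sigma^0$ and $\sigma^-$ whose row sum is zero.
- If $r_{\sigma^0}(x)<0$, do the same with $\sigma^+$.

Then $\sigma'$ is measurable and adapted to $(v',u)$.

For each $x$, the difference $\sigma'(x,\cdot)-\sigma(x,\cdot)$ does not change sign. Indeed, if $v'(x)>v(x)$, then for every $y$ either $\sigma'(x,y)=1$ or $\sigma(x,y)=-1$. The case $v'(x)<v(x)$ is symmetric. If $v'(x)=v(x)$, then $\sigma^0=\sigma$ on this row, and the claim holds by construction. Consequently,
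$$\|c_{\sigma'}-c_\sigma\|_1\le\iint G_\tau|\sigma'-\sigma|=\int|r_{\sigma'}-r_\sigma|=\|r_\sigma\|_1 .\qquad∎$$

**The initial bound.** Let $u_0=\min(v_0^+,1)$ and $u^k=T_1^ku_0$. Let $u$ be the viscosity solution with datum $u_0$, so that $E_\lambda(t)=\{u(\cdot,t)\ge\lambda\}$. These functions are uniformly Lipschitz in space and supported in a fixed ball.

Take $\sigma_0(x,y)=\operatorname{sign}(u_0(x)-u_0(y))$, with $\operatorname{sign}0=0$. If $0<v_0(x)<1$, Taylor's formula gives
$$\sigma_0(x,x+hz)=-\operatorname{sign}(\nabla v_0(x)\cdot z)$$
unless $|\nabla v_0(x)\cdot z|\le Ch|z|^2$ or $|z|>1/h$. These exceptional $z$ have Gaussian measure $O(h)$, so $|r_{\sigma_0}(x)|\le Ch$.

On $\{v_0\ge1\}$, the integral of $|r_{\sigma_0}|$ equals $\sqrt{\tau/\pi}\,\mathcal E_\tau(\{v_0\ge1\})$. On $\{v_0\le0\}$, it equals $\sqrt{\tau/\pi}\,\mathcal E_\tau(\{v_0>0\})$. Both are $O(h)$. Since $\sigma_0$ is antisymmetric,
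$$\|r_{\sigma_0}\|_1+\|c_{\sigma_0}\|_1\le Ch.$$

**Propagation.** If $\sigma(x,y)$ is adapted to a pair, then $-\sigma(y,x)$ is adapted to the reversed pair. Its row and column sums are exchanged, up to sign. We alternate this operation with Lemma 10. For every $k\ge1$ we obtain $\sigma_k$ adapted to $(u^k,u^{k-1})$ with
$$r_{\sigma_k}=0,\qquad\|c_{\sigma_k}\|_1\le Ch,\tag{14}$$
where $C$ is independent of $k$.

**The upper bound.** Let $k=\lfloor t/\tau\rfloor\ge1$. Let $f$, $g$ and $\bar f$ be the indicators of $\{u^k\ge\lambda\}$, $\{u^{k-1}\ge\lambda\}$ and $E_\lambda(t)$.

Adaptedness gives $|f(x)-g(y)|=\sigma_k(x,y)(f(x)-g(y))$. Hence $J(f,g)=-\int g\,c_{\sigma_k}$. Since $|\sigma_k|\le1$, we also have $J(\bar f,\bar f)\ge-\int\bar f\,c_{\sigma_k}$. By (13),
$$J(f,f)\le J(f,g)\le J(\bar f,\bar f)+\int|c_{\sigma_k}|\,|g-\bar f|.$$
Therefore $e_\tau(\lambda,t)^+\le Ch^{-1}\int|c_{\sigma_k}|\,|g-\bar f|$. Integrating in $\lambda$ and using (14), we get
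$$\int_0^1e_\tau(\lambda,t)^+\,d\lambda\le C\|u^{k-1}-u(\cdot,t)\|_\infty .$$
Comparison with shrinking spheres gives $\|u(\cdot,t)-u(\cdot,(k-1)\tau)\|_\infty\le C\sqrt\tau$. Theorem 2 now proves (4).

For $t<\tau$ we have $e_\tau^+\le\operatorname{Per}(E_\lambda)\le C$. Thus $\int_0^1\int_0^{t_*}e_\tau^+=O(\sqrt{\tau|\log\tau|})$. Along a sequence as in the theorem these integrals are summable, so $\int_0^{t_*}e_{\tau_j}^+\,dt\to0$ for almost every $\lambda$.

**The lower bound.** For all but countably many $\lambda$, the space-time set $\{u=\lambda\}$ is null. For such $\lambda$, uniform convergence gives $T_1^{\lfloor t/\tau\rfloor}E_\lambda\to E_\lambda(t)$ in $L^1$ for almost every $t$. By lower semicontinuity, $e_\tau^-\to0$ for these $\lambda$ and $t$.

Moreover $e_\tau^-\le\operatorname{Per}(E_\lambda(t))$, which is integrable on $(0,1)\times(0,t_*)$ by the coarea formula. Dominated convergence gives $\int_0^{t_*}e_\tau^-\,dt\to0$, both in $L^1(d\lambda)$ and for almost every $\lambda$. ∎

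## 6. Proof of Theorem 4

Take $N=5$ and $A=D^2a(0)$. The graph equation is
$$g_s=\Delta g-\frac{D^2g(\nabla g,\nabla g)}{1+|\nabla g|^2}.$$
It gives
$$p_2=\tfrac12(y\cdot Ay-\operatorname{tr}A),\qquad(\partial_s-\Delta)g_4=-y\cdot A^3y .$$
The polynomial $p_j$ has parity $(-1)^j$, so $P_{\nu,a_{-h}}(y)=-P_{\nu,a_h}(-y)$. It follows that $\int(1_{H(\nu,a_h)}-\frac12)K$ is an odd function of $h$ for every even kernel $K$.

**(a)** Let $Y$ be a standard Gaussian vector in $\nu^\perp$. Then $\mathbb Ep_2(Y)=0$ and $\mathbb Ep_2(Y)^3=\operatorname{tr}A^3$. Also
$$\frac d{ds}\,\mathbb E\,g_4(\sqrt{2s}\,Y,-s)=2s\operatorname{tr}A^3,$$
so $\mathbb Ep_4(Y)=\frac14\operatorname{tr}A^3$. Since $\Phi(s)-\frac12=(s-s^3/6)/\sqrt{2\pi}+O(s^5)$, we obtain
$$\gamma(H(\nu,a_h))-\frac12=\frac{h^3\operatorname{tr}A^3}{12\sqrt{2\pi}}+O(h^5).\tag{15}$$

In terms of $X=E_{x,h}$,
$$M=\pi^{-(d-1)/2}\int(1_X-\tfrac12)(4z\otimes z-2I)e^{-|z|^2}dz .$$
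This is a linear function of $m(X)$ which vanishes on $\mathcal S$. The proposed $Q$ is odd and invariant, with $\operatorname{Lip}Q\le C\varepsilon^2$ and $|Q|\le C\varepsilon\delta^2$. So it is admissible for small $\varepsilon$.

For $X=H(\nu,a_h)$, integration of $p_2$ against the kernel gives
$$M=h\begin{pmatrix}A&0\\0&\frac12\operatorname{tr}A\end{pmatrix}+O(h^3).$$
Hence $\operatorname{tr}M^3-(\frac13\operatorname{tr}M)^3=h^3\operatorname{tr}A^3+O(h^5)$. Together with (15), this proves (iii). Proposition 6 and Section 4 now apply.

**(b)** Monotonicity and (i) are inherited from the three schemes. A point changes phase under $\widetilde T$ only if it does so under $T_1$, so (13) gives energy dissipation.

On functions, $\widetilde Tu$ is the median of $u$, $T_1u$ and $T_2u$, so $\widetilde T(-u)=-\widetilde Tu$. Lemma 9 holds for $\widetilde T$ because it holds for both $T_1$ and $T_2$. This gives (3).

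For order 2 it suffices to verify (7). Let $x\in\partial E^s(t+\tau)$. We know that $x\in T_2E^{s+\eta}(t)$. If also $x\in E^{s+\eta}(t)$, then $x\in\widetilde TE^{s+\eta}(t)$.

Otherwise $x\notin E^s(t)$. The height of $\partial E^s(t)$ above $x$ is $-\tau\operatorname{tr}A+O(\tau^2)$, so $\operatorname{tr}A\ge-C\tau$. For $d\le3$, the matrix $A$ has at most two eigenvalues $\kappa_1,\kappa_2$, where we put $\kappa_2=0$ if $d=2$. Thus
$$\operatorname{tr}A^3=(\operatorname{tr}A)(\kappa_1^2-\kappa_1\kappa_2+\kappa_2^2)\ge-C\tau .$$
By (15) and Lemma 5, $\gamma(E^s(t)_{x,h})-\frac12\ge-Ch^5$. By (8), $x\in T_1E^{s+\eta}(t)$ for large $C_0$. So again $x\in\widetilde TE^{s+\eta}(t)$. The other half of (7) is symmetric.

**(c)** Suppose that the scheme has order 2, and put $F(X)=\int_XK-\lambda$. Fix a smooth flow, a time $t>0$, and $x\in\partial E(t)$.

Within $O(\tau^3)$ of $x$ there are points both inside and outside $TE(t-\tau)$. The function $x\mapsto F(E(t-\tau)_{x,h})$ is $C/h$-Lipschitz. So Lemma 5 gives $F(H(\nu,a_h))=O(h^5)$.

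By short-time existence, the pairs $(\nu,a)$ arising in this way are dense. By continuity, the Taylor coefficients of $F(H(\nu,a_h))$ up to order $h^4$ vanish for all $(\nu,a)$.

This property and the hypotheses on $K$ survive averaging over $O(d)$. We may therefore assume that $K=\kappa(|z|^2)$ and $\int_{\nu^\perp}K=1$. The coefficients of $h$ and $h^3$ are
$$\int_{\nu^\perp}\kappa(|y|^2)\,p_2\qquad\text{and}\qquad\int_{\nu^\perp}\Big(\kappa(|y|^2)\,p_4+\tfrac13\kappa'(|y|^2)\,p_2^3\Big).\tag{16}$$
Let $\kappa_0(r)=(2\pi)^{-(d-1)/2}e^{-r/2}$. Taking $a$ quadratic, and then quartic, shows that $(\kappa-\kappa_0)(|y|^2)$ annihilates all polynomials of degree at most 4.

Radial integration by parts then shows that $(\kappa-\kappa_0)'(|y|^2)$ annihilates homogeneous polynomials of degrees 2, 4 and 6. So only the constant term of $p_2^3$ distinguishes $\kappa$ from $\kappa_0$ in (16). Comparison with (15) yields, for all symmetric $A$,
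$$0=\frac1{12}\operatorname{tr}A^3-\frac1{24}(\operatorname{tr}A)^3\int_{\nu^\perp}(\kappa-\kappa_0)'(|y|^2)\,dy .$$

For $d\ge3$ this is impossible, as one sees by taking for $A$ projections of ranks one and two.

For $d=2$ it forces $\int\kappa'(y^2)\,dy=\frac32$. But if $\widehat K\ge0$, then
$$2\int\kappa'(y^2)\,dy=\int\partial_2^2K(y,0)\,dy=-\frac1{2\pi}\int\xi^2\widehat K(0,\xi)\,d\xi\le0 .$$
This is a contradiction. ∎

**Remark.** After rescaling the time step, the consistency conditions for the planar kernel of [EG] say exactly that both expressions in (16) vanish. That kernel is positive, so Proposition 6 applies with $\mu=K\,dz$. Hence the scheme of Esedoḡlu and Guo converges at rate $O(\tau^2)$ on smooth flows, as they asked.
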